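\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\RE}{Re}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bS}{{\bf S}}
\newcommand{\PR}{{\bf P}^n(\mathbb{R})}
\newcommand{\PC}{{\bf P}^n(\mathbb{C})}
\newcommand{\PH}{{\bf P}^n(\mathbb{H})}
\newcommand{\PCa}{{\bf P}^2(\mathbb{C}a)}

\newtheorem{Def}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Rem}{Remark}

\begin{document}

\title{Irreducible radial equations of the two-body problem\\
on compact two-point homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
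\maketitle

\begin{abstract}
The quantum two-body problem with a central interaction is studied on all
compact two-point homogeneous spaces of dimension at least two, for arbitrary
masses. We prove that the systems of radial equations left after the
separation of isometries and, for equal masses, of the particle exchange are
irreducible. Their sizes and all equivalences between them are found. This
gives the complete list of separate radial equations, previously known for
spheres, and exact spectral series on the complex and quaternion projective
spaces and on the Cayley plane.

Some of the equivalences produce a degeneracy of energy levels that is present
for every potential and is not caused by isometries. For a generic potential
there is no further degeneracy.
\end{abstract}

\section{Introduction}

On a curved space the motion of two interacting particles does not split into
the motion of a mass center and a relative motion. If the space is compact and
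two-point homogeneous, isometries reduce the Schr\"odinger equation to a
sequence of finite systems of ordinary differential equations in the distance
between the particles. Exact energy levels have been obtained by extracting
single equations from these systems.

This was done by Shchepetilov for $\bS^2$ \cite{Sh99}, and by Shchepetilov and
Stepanova for $\bS^3$ \cite{SS}. Theorem~5 of the latter paper lists eight
series of common eigenvectors of the operators that enter the Hamiltonian, and
each series gives separate radial equations. Shchepetilov then extended this
list to all spheres $\bS^n$ and calculated levels for the Coulomb and
oscillator potentials \cite{Sh06}. For the other two-point homogeneous spaces
he found the form of the Hamiltonian \cite{Sh03a} and the algebra of invariant
differential operators containing its coefficients \cite{Sh03b}. The
calculation of exact series on these spaces was pointed out in
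\cite[section 13]{Sh03b} as a more difficult problem, and we know of no
solution. A list of common eigenvectors also leaves open, even for spheres,
whether the remaining systems split into smaller ones.

The present paper gives the complete decomposition, for every compact two-point
homogeneous space and all masses. First, the radial system attached to a
representation of the full isometry group is irreducible for unequal masses.
For equal masses its symmetric and antisymmetric parts are irreducible
(theorem~\ref{thIrr}).

Secondly, we list all separate radial equations (theorem~\ref{thList}) and find
their spectra for the potential $\alpha\cot^2\rho+\beta\tan^2\rho$
(theorem~\ref{thLevels}). The lists of \cite{Sh99,SS,Sh06} are the spherical
rows of our table.

Finally, we determine when two radial systems are equivalent
(theorem~\ref{thEq}). For example, on $\PH$, $n\geqslant3$, the representations
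of ${\rm Sp}(n+1)$ with highest weights $(3,1,1,1)$ and $(2,2,2,0)$ carry the
same energy levels for all masses and all central potentials. For a generic
potential such equivalences account for all coincidences of levels
(theorem~\ref{thGen}).

The main tools are a calculation with symbols of invariant operators and a
lemma that reduces the case of equal masses to the same algebra as the general
case. They make explicit matrices of the radial systems unnecessary.

\section{Notations}

Let $M$ be one of the spaces $\bS^n$, $\PR$, $\PC$, $\PH$ with $n\geqslant2$,
or the Cayley plane $\PCa$, for which $n=2$. Put $d=n,1,2,4,8$ respectively,
and $N=\dim M$. The metric is scaled so that geodesics have length $\pi$; we
put $I=(0,\pi/2)$. The Hamiltonian is
\[
\widehat H=-\frac1{2m_1}\triangle_1-\frac1{2m_2}\triangle_2+U(\rho)
\]
in $\cL^2(M\times M)$, where $\rho$ is the distance between the particles. The
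potential is bounded below and continuous on $I$, and the sum is understood in
the sense of quadratic forms. We write $\mu_i=m_i/(m_1+m_2)$ and
$m=m_1m_2/(m_1+m_2)$.

Let $G$ be the \emph{full} isometry group of $M$, that is, ${\rm O}(n+1)$,
${\rm PO}(n+1)$, ${\rm PU}(n+1)\rtimes\mathbb{Z}_2$, ${\rm PSp}(n+1)$ or
${\rm F}_4$. The unit sphere bundle of $M$ is a homogeneous space $G/K$. The
Lie algebras have orthogonal decompositions
\[
\mathfrak g=\so(d+1)\oplus\mathfrak g_0\oplus\mathfrak s,\qquad
\mathfrak k=\so(d-1)\oplus\mathfrak g_0,
\]
where $\mathfrak g_0$ commutes with $\so(d+1)$ and
$[\mathfrak s,\mathfrak s]\perp\mathfrak s$. The standard generators
$J_{ab}=-J_{ba}$ of $\so(d+1)$ have norm $1/2$, and $[J_{ab},J_{bc}]=J_{ac}$
for distinct indices. Those with both indices at least $3$ span $\so(d-1)$.
The space $\mathfrak s$ carries symmetric anticommuting involutions
$\gamma_1,\dots,\gamma_{d+1}$ such that
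\[
\ad J_{ab}|_{\mathfrak s}=\tfrac12\gamma_a\gamma_b\qquad(a\ne b).
\]

For the sphere $\mathfrak s=0$. For the Cayley plane $\mathfrak s$ is the spin
module $\mathbb{R}^{16}$. For ${\bf P}^n(\mathbb F)$,
$\mathbb F=\mathbb R,\mathbb C,\mathbb H$, it is the off-diagonal block of size
$2\times(n-1)$ of a skew-Hermitian matrix. The $\gamma_a$ act on it from the
left as the matrices
\[
\gamma_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\gamma_2,\dots,\gamma_{d+1}=\begin{pmatrix}0&u\\ \bar u&0\end{pmatrix},
\]
where $u$ runs over the standard basis of $\mathbb F$, starting with $1$.

The group $K$ fixes the initial velocity of the unit speed geodesic
$\Gamma(t)=\exp(2tJ_{12})x_0$. The tangent space at $x_0$ is spanned by the
$J_{1a}$ and by an orthonormal basis $e_i$ of $\ker(\gamma_1-1)$. Put
$f_i=\gamma_2e_i$, and let $s_i$ run over all the $e_i$ and $f_i$. From now on
the indices $b,c$ run from $3$ to $d+1$. Define elements of the complexified
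enveloping algebra $U(\mathfrak g)$ by
\begin{gather*}
h=-iJ_{12},\qquad X_0=\sum_i s_i^2,\qquad X_a=\sum_i(\gamma_as_i)s_i,\qquad
X_\pm=X_1\pm iX_2,\\
P_1=\sum_bJ_{1b}^2,\qquad P_2=\sum_bJ_{2b}^2,\qquad P=P_1+P_2,\qquad
Z_\pm=\sum_b(J_{1b}\pm iJ_{2b})^2 .
\end{gather*}
Thus $X_++X_-=2X_1$ and $Z_++Z_-=2(P_1-P_2)$. The elements
$h,X_0,X_\pm,P,Z_\pm$ are $K$-invariant. They generate a subalgebra $\cA$ of
the algebra $\cD$ of $G$-invariant differential operators on $G/K$.

By the Peter--Weyl theorem
\[
\cL^2(G/K)=\bigoplus_\lambda V_\lambda\otimes W_\lambda,\qquad
W_\lambda=(V_\lambda^*)^K,
\]
where $V_\lambda$ runs over the irreducible $G$-modules with $W_\lambda\ne0$.
The algebra $\cD$ acts on each $W_\lambda$. The eigenvalues of $h$ are
integers, because geodesics have length $\pi$. Let $\sigma$ be the involution
induced by the reversal of tangent vectors. It commutes with $X_0,P_1,P_2$, and
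\[
\sigma h\sigma=-h,\qquad\sigma X_\pm\sigma=X_\mp,\qquad
\sigma Z_\pm\sigma=Z_\mp .
\]
Its eigenspaces in $W_\lambda$ are denoted by $W_\lambda^\pm$.

\section{Radial form of the two-body Hamiltonian}

We recall the expression found in \cite{SS} for spheres and in \cite{Sh03a} in
general. The map
\[
(\rho,gK)\mapsto\bigl(g\Gamma(\mu_2\rho),\,g\Gamma(-\mu_1\rho)\bigr)
\]
identifies $I\times G/K$ with a set of full measure in $M\times M$. In these
coordinates
\begin{equation}\label{Ham}
2m(\widehat H-U)=-\frac1\delta\frac{\partial}{\partial\rho}\,\delta\,
\frac{\partial}{\partial\rho}+A(\rho),\qquad
\delta=\sin^{N-1}\rho\,\cos^{d-1}\rho,
\end{equation}
where
\begin{equation}\label{A}
\begin{split}
A(\rho)&=4\mu_1\mu_2h^2
-\frac{2X_0-\chi(\rho)X_+-\bar\chi(\rho)X_-}{4\sin^2\rho}
-\frac{2P-\chi(2\rho)Z_+-\bar\chi(2\rho)Z_-}{\sin^22\rho},\\
\chi(\rho)&=\mu_2e^{-2i\mu_1\rho}+\mu_1e^{2i\mu_2\rho}.
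\end{split}
\end{equation}
To check this, note that the Killing fields
\[
f_i\cos t+e_i\sin t,\qquad 2J_{2b}\cos2t+2J_{1b}\sin2t
\]
vanish at $\Gamma(t)$. At $\Gamma(t\pm\rho)$ they are normal to $\Gamma$ and
have lengths $\sin\rho$ and $\sin2\rho$. The sums of their squares are
\[
\tfrac12X_0-\tfrac14(e^{2it}X_++e^{-2it}X_-),\qquad
2P-e^{4it}Z_+-e^{-4it}Z_- .
\]
Taken for $t=\mu_2\rho$ and $t=-\mu_1\rho$, together with $2J_{12}$ and
$\partial/\partial\rho$, they form an orthogonal frame for the metric defined
by the kinetic energy. The Laplacian of an orbit has no additional first order
terms, since $G$ is unimodular.

For $m_1=m_2$ the involution $\sigma$ exchanges the particles,
$\chi(\rho)=\cos\rho$, and
\begin{equation}\label{Aeq}
A(\rho)=h^2-\frac{X_0+2P_2}{2\sin^2\rho}+\frac{\cos\rho}{2\sin^2\rho}X_1
-\frac{P_1}{\cos^2\rho}.
\end{equation}

\begin{Def}
The sectors are the spaces $W_\lambda$ if $m_1\ne m_2$, and the nonzero spaces
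$W_\lambda^\pm$ if $m_1=m_2$. A sector is irreducible if it has no nonzero
proper subspace invariant under all $A(\rho)$. Two sectors are equivalent if a
linear isomorphism between them intertwines all $A(\rho)$.
\end{Def}

The Hamiltonian is the direct sum of radial operators $\widehat H_S$ in
$\cL^2(I,\delta\,d\rho)\otimes S$. Here $S$ runs over the sectors, and a sector
$S\subset W_\lambda$ is taken $\dim V_\lambda$ times.

\begin{Rem}\label{remT}
Nothing is gained by allowing the subspaces to depend on $\rho$. Let a bounded
operator $T$ intertwine $\widehat H_S$ and $\widehat H_{S'}$ and commute with
functions of $\rho$. The second condition is automatic if the first holds for
all smooth potentials. Then $T$ is the multiplication by a matrix $T(\rho)$.
Apply the intertwining relation to test functions. Comparison of the first
order terms in \eqref{Ham} gives $T'=0$ in the sense of distributions, and the
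remaining terms give $TA(\rho)=A(\rho)T$.
\end{Rem}

\section{The algebra generated by the coefficients}

The symbols of operators from $\cD$ are the $K$-invariant polynomials on
$\mathfrak k^\perp$ \cite{Hel}. For $\xi\in\mathfrak k^\perp$ let $\bp$ be its
component in $\mathfrak s$, and put
\begin{gather*}
j=\langle\xi,J_{12}\rangle,\qquad y_b=\langle\xi,J_{1b}\rangle,\qquad
z_b=\langle\xi,J_{2b}\rangle,\\
q_0=|\bp|^2,\qquad q_a=\langle\gamma_a\bp,\bp\rangle,\qquad
w=(q_3,\dots,q_{d+1}),\\
\omega=\sum_{b\ne c}y_bz_c
\langle\gamma_1\gamma_2\gamma_b\gamma_c\bp,\bp\rangle .
\end{gather*}
The invariant polynomials are generated by
\begin{equation}\label{inv}
j,\ |y|^2,\ |z|^2,\ y\cdot z,\ q_0,\ q_1,\ q_2;\qquad
y\cdot w,\ z\cdot w;\qquad |w|^2,\ \omega
\end{equation}
(see \cite{Sh03b}, where the identity component of $G$ is used). For the
classical spaces this is the first fundamental theorem of invariant theory.
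Indeed, the invariants of $\bp$ under the unitary group of $\mathbb F^{n-1}$
are generated by the $q_a$. The rest of $K$ acts on $y,z,w$ as
${\rm O}(d-1)$, or as ${\rm SO}(3)$ for $\mathbb F=\mathbb H$, when
$\omega=\pm\det(y,z,w)$. For the Cayley plane \eqref{inv} is the statement that
the ${\rm Spin}(7)$-invariants of two vectors and two spinors are generated by
six scalar products, two cubics and one quartic \cite{Schw,Sh03b}.

The symbol of a commutator is given by the Lie--Poisson bracket
$[\cdot,\cdot]_P$. The component of $\xi$ in $\so(d+1)$ acts on $\mathfrak s$
as
\[
B=2\Bigl(j\gamma_1\gamma_2+\sum_by_b\gamma_1\gamma_b
+\sum_bz_b\gamma_2\gamma_b\Bigr),
\]
and $[q_1,q_a]_P=4\langle B\gamma_1\bp,\gamma_a\bp\rangle$. A product of two
distinct $\gamma$'s is skew-symmetric. Hence
\begin{gather}
[q_1,q_2]_P=-8jq_0,\qquad
[q_1,y\cdot w]_P=|w|^2+8\omega-8|y|^2q_0,\label{PB}\\
\langle B^2\bp,\bp\rangle=-4(j^2+|y|^2+|z|^2)q_0-8\omega .\label{B2}
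\end{gather}
The term $|w|^2$ in \eqref{PB} comes from $[q_1,y_b]_P=q_b$.

The relations of $\cD$ were studied in \cite{Sh03b}. We need only a few of
them, in the following form. Braces denote the anticommutator.

\begin{lemma}\label{lemRel}
The operator $\Omega=X_0+4P-4h^2$ is central in $\cD$, and $P-h^2$ commutes
with $h,P_1,P_2,Z_\pm$. For some constant $c_0$ one has
\begin{gather}
[h,X_0]=0,\qquad[h,X_\pm]=\pm X_\pm,\qquad[h,Z_\pm]=\pm2Z_\pm,\label{R1}\\
[Z_\pm,X_\mp]=2[P,X_\pm]=-2\sum_b\{J_{1b}\pm iJ_{2b},X_b\},\label{R2}\\
[X_+,X_-]=16h(c_0-X_0),\qquad
[Z_+,Z_-]=4h\bigl((d-1)(d-3)-2P\bigr).\label{R3}
\end{gather}
\end{lemma}

\begin{proof}
The operators $\Omega$ and $P-h^2$ are induced by the Casimir elements of
$\mathfrak g$ and $\so(d+1)$. The elements $X_1,\dots,X_{d+1}$ transform under
$\so(d+1)$ as a vector, and \eqref{R1} follows. For
$\zeta_b^\pm=J_{1b}\pm iJ_{2b}$ we get $[\zeta_b^\pm,X_\pm]=0$ and
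$[\zeta_b^\pm,X_\mp]=-2X_b$. Since $Z_\pm=\sum(\zeta_b^\pm)^2$ and
$2P=\sum\{\zeta_b^+,\zeta_b^-\}$, this gives \eqref{R2}.

By \eqref{PB} the operator $[X_+,X_-]+16hX_0$ has order at most two. It
commutes with $h$, so by \eqref{inv} it is a combination of $1,h,h^2,X_0,P$.
It anticommutes with $\sigma$ and is therefore a multiple of $h$. The second
formula in \eqref{R3} is the relation
$[D_1-D_2,D_3]=(d-1)(d-3)D_0-\{D_0,D_1+D_2\}$ for the sphere $\bS^d$ from
\cite{SS,Sh06}, where $D_0=-J_{12}$, $D_1=P_1$, $D_2=P_2$ and
$D_3=-\frac12\sum\{J_{1b},J_{2b}\}$. For $d=1$ both of its sides vanish.
\end{proof}

\begin{theorem}\label{thAlg}
Every $W_\lambda$ is an irreducible $\cA$-module. These modules are pairwise
nonisomorphic, unless $M=\PH$ with $n\geqslant3$.
\end{theorem}

\begin{proof}
The symbols of operators from $\cA$ include the first seven polynomials in
\eqref{inv}. By \eqref{R2} they include $y\cdot w$ and $z\cdot w$, and by
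\eqref{PB} they include $|w|^2+8\omega$. If $M$ is a sphere or $d\leqslant2$,
then $\omega=0$. For a projective plane $|w|^2=q_0^2-q_1^2-q_2^2$. In these
cases all generators \eqref{inv} are obtained, and $\cA=\cD$.

For $\PH$ consider the central element of $U(\mathfrak g)$ with the symbol
$\RE\tr\xi^4$. Here
$\xi=\left(\begin{smallmatrix}B&\bp\\-\bp^*&0\end{smallmatrix}\right)$ and
$2\bp\bp^*=q_0+\sum_{a\geqslant1} q_a\gamma_a$, so
\[
\RE\tr\xi^4=\RE\tr B^4-4\langle B^2\bp,\bp\rangle+q_0^2+q_1^2+q_2^2+|w|^2 .
\]
By \eqref{B2} this is $|w|^2+32\omega$ plus a polynomial in the first seven
generators. Hence $\cD$ is generated by $\cA$ and an operator that is scalar on
each $W_\lambda$.

It remains to recall why the $W_\lambda$ are irreducible and pairwise
nonisomorphic over $\cD$. Let $V$ be a finite dimensional $G$-module and
$W\subset V^K$ a $\cD$-submodule. The group $K$ meets every component of $G$,
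so $U(\mathfrak g)W$ is a $G$-submodule. Averaging over $K$ shows that its
space of $K$-fixed vectors is $W$. Apply this to $V_\lambda^*$ and to
$V_\lambda^*\oplus V_{\lambda'}^*$.
\end{proof}

\section{Irreducibility of the radial systems}

For equal masses the Hamiltonian contains only operators that commute with
$\sigma$. The next lemma recovers an $\cA$-module from a subspace invariant
under them.

\begin{lemma}\label{lemEven}
Let $W$ be a finite direct sum of modules $W_\lambda$, where on some summands
$\sigma$ may be replaced by $-\sigma$. Let $\cN\subset\ker(\sigma-1)$ be
invariant under
\begin{equation}\label{even}
h^2,\quad X_0,\quad P,\quad X_++X_-,\quad Z_++Z_- .
\end{equation}
Then there is an $\cA$-submodule $\widetilde\cN\subset W$ with
$\widetilde\cN\cap\ker(\sigma-1)=\cN$.
\end{lemma}

\begin{proof}
Let $\pi_k$ be the projector onto $\ker(h-k)$ and put $\cN_k=\pi_k\cN$. Since
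$\cN$ is invariant under $h^2$, we have $(1+\sigma)\cN_k\subset\cN$. Also
$\sigma\cN_k=\cN_{-k}$, and $P,X_0$ preserve each $\cN_k$. Apply the last two
operators \eqref{even} to $x+\sigma x$, $x\in\cN_k$, and use \eqref{R1}. This
gives
\begin{equation}\label{shift}
X_\pm\cN_k\subset\cN_{k\pm1}\ \text{ if }k\pm1\ne0,\qquad
Z_\pm\cN_k\subset\cN_{k\pm2}\ \text{ if }k\pm2\ne0 .
\end{equation}
Define
\[
\widetilde\cN_0=\cN_0+X_-\cN_1+Z_-\cN_2,\qquad
\widetilde\cN=\widetilde\cN_0\oplus\bigoplus_{k\ne0}\cN_k .
\]
Below $x\in\cN_1$ and $x'\in\cN_2$. We have
\[
(1+\sigma)X_-x=X_-x+X_+\sigma x=\pi_0(X_++X_-)(x+\sigma x)\in\cN_0,
\]
and likewise $(1+\sigma)Z_-x'\in\cN_0$. So $\widetilde\cN_0$ contains
$X_+\cN_{-1}$ and $Z_+\cN_{-2}$, the space $\widetilde\cN$ is
$\sigma$-invariant, and its fixed part is $\cN$.

In view of \eqref{shift} and the symmetry $\sigma$, it remains to apply
$X_+,Z_+,P$ and $\Omega$ to $X_-x$ and $Z_-x'$. The operator $\Omega$ is
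central and preserves each $\cN_k$. For the others, lemma~\ref{lemRel} and
\eqref{shift} give
\begin{align*}
X_+X_-x&=X_-X_+x+[X_+,X_-]x\in\cN_1,\\
X_+Z_-x'&=Z_-X_+x'-2[P,X_-]x'\in\cN_1,\\
Z_+X_-x&=X_-Z_+x+2[P,X_+]x\in\cN_2,\\
Z_+Z_-x'&=Z_-Z_+x'+[Z_+,Z_-]x'\in\cN_2,\\
PX_-x&=X_-Px+\tfrac12(Z_-X_+x-X_+Z_-x)\in\widetilde\cN_0,\\
PZ_-x'&=Z_-(P-4)x'\in\widetilde\cN_0 .\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thIrr}
For every $M$ and all masses, every sector is irreducible. Every equivalence
between sectors $S\subset W_\lambda$ and $S'\subset W_{\lambda'}$ of dimension
greater than one extends to an isomorphism of $\cA$-modules
$W_\lambda\to W_{\lambda'}$.
\end{theorem}

\begin{proof}
\emph{Unequal masses.} We may assume $t:=2\mu_1<1$. Up to constant factors, the
coefficients of $h^2,X_+,X_-,Z_+,Z_-,X_0,P$ in $A(\rho)\sin^22\rho$ are
\[
\sin^22\rho,\quad\chi(\rho)\cos^2\rho,\quad\bar\chi(\rho)\cos^2\rho,\quad
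\chi(2\rho),\quad\bar\chi(2\rho),\quad\cos^2\rho,\quad1 .
\]
These exponential sums contain the frequencies $4$, $4-t$, $t-4$, $4-2t$,
$2t-4$, $2$, $0$ respectively. Each of these frequencies is absent from all
later sums in the list. The coefficients are therefore linearly independent.
A map $T\colon W_\lambda\to W_{\lambda'}$ that intertwines all $A(\rho)$ thus
intertwines each of the seven operators.

Let $d\geqslant2$. By \eqref{R3} the map $T$ intertwines $C=(d-1)(d-3)-2P$ and
$hC$. The operator $C$ is invertible on $\ker(h-k)$ for $k\ne0$. For
$d\geqslant4$ this follows from $P\leqslant0$. For $d=3$ a vector killed by $P$
is killed by all $J_{1b},J_{2b}$, and hence by $h$. For $d=2$ the eigenvalues
of $P$ are $k^2-l(l+1)$ with integer $l$, so those of $C$ are odd. Thus $T$
intertwines $h$. For $d=1$ the same argument applies, because $2h,X_0,X_\pm$
are the operators $h,P,Z_\pm$ of the covering sphere.

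So $T$ is a homomorphism of $\cA$-modules. This applies in particular to the
orthogonal projector onto a subspace invariant under the Hermitian operators
$A(\rho)$. Irreducibility now follows from theorem~\ref{thAlg}.

\emph{Equal masses.} By \eqref{Aeq} the $A(\rho)$ span the same space as
\begin{equation}\label{four}
h^2,\quad X_0+2P_2,\quad X_1,\quad P_1 .
\end{equation}
Since
\begin{equation}\label{Om}
\Omega=(X_0+2P_2)+4P_1-4h^2+2P_2,
\end{equation}
the operators \eqref{four} and $\Omega$ span the same space as \eqref{even}.
The operator $\Omega$ is scalar on $W_\lambda$. Hence lemma~\ref{lemEven} and
theorem~\ref{thAlg} show that the sectors are irreducible.

Let $T\colon S\to S'$ be an equivalence and $\dim S>1$. Suppose that $h^2=1$ on
$S$. Then $X_1$ vanishes on $S$ by \eqref{R1}, and $P_1$ commutes there with
$P=(P-h^2)+1$. All operators \eqref{four} then commute on $S$, contrary to
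irreducibility. So $h^2$ has an eigenvalue $k^2\ne1$ on $S$; let $\Pi$ be its
spectral projector. By \eqref{R1} we have $\Pi Z_\pm\Pi=0$, whence
$\Pi P_2\Pi=\Pi P_1\Pi$. Now \eqref{Om} expresses $\Omega\Pi$ through the
operators \eqref{four}. Consequently $\Omega$ has the same value on $S$ and
$S'$, and $T$ intertwines all operators \eqref{even}.

Apply lemma~\ref{lemEven} to the graph $\cN$ of $T$ in
$W_\lambda\oplus W_{\lambda'}$, with the signs chosen so that
$\ker(\sigma-1)=S\oplus S'$. The submodule $\widetilde\cN$ is not zero, not the
whole space, and not one of the two summands. It is therefore the graph of an
isomorphism extending $T$.
\end{proof}

\section{Separate radial equations}

By theorem~\ref{thIrr}, separate radial equations come exactly from the sectors
of dimension one. On such a sector the operators \eqref{even} are scalar. We
have $h^2=k^2$ with an integer $k\geqslant0$, and $X_1=0$ by \eqref{R1}. The
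operator
\[
\triangle_v=\sum_if_i^2+P_2=\tfrac12(X_0-X_1)+P_2
\]
is the Laplacian along the unit spheres $\bS^{N-1}$ of the bundle $G/K\to M$.
For $d\geqslant2$ the operator $P_1$ is the Laplacian along the spheres
$\bS^{d-1}$ generated by the $J_{1b}$. So on the sector
\[
\triangle_v=-\ell(\ell+N-2),\qquad P_1=-\nu(\nu+d-2),\qquad\sigma=(-1)^\ell
\]
with integers $\ell,\nu\geqslant0$. For $d=1$ we have $P_1=0$, and we define
$\nu\in\{0,1\}$ by $\nu\equiv k+\ell\pmod2$. We call $(k,\ell,\nu)$ the
\emph{labels} of the sector. For unequal masses $\dim W_\lambda=1$ forces
$h=X_\pm=Z_\pm=0$. In all cases \eqref{A} becomes
\begin{equation}\label{Ascalar}
A(\rho)=k^2+\frac{\ell(\ell+N-2)}{\sin^2\rho}+\frac{\nu(\nu+d-2)}{\cos^2\rho}.
\end{equation}

Every positive eigenvalue $k$ of $h$ on $W_\lambda$ gives the eigenvalue $k^2$
of $h^2$ on both spaces $W_\lambda^\pm$. A sector of dimension one can thus
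occur only if $h$ has at most one positive eigenvalue on $W_\lambda$.

For the classical spaces $G/K$ is the manifold of orthonormal pairs $(x,v)$ in
$\mathbb F^{n+1}$, where $\mathbb F=\mathbb R$ for the sphere. For projective
spaces the pairs are taken modulo right multiplication by unit scalars. We use
the theory of Stiefel harmonics \cite{Gel,KV,Howe}. A polynomial in $(x,v)$ is
\emph{harmonic} if it is killed by all differential operators with constant
coefficients and no constant term that are invariant under the unitary group of
$\mathbb F^{n+1}$. Every polynomial function of an orthonormal pair is the
restriction of a harmonic polynomial. Under the unitary group and the right
action of $\mathfrak{gl}_2(\mathbb F)$, the harmonic polynomials form a
multiplicity free sum of tensor products of irreducible modules. The second
factors $\tau_\lambda$ are given below.

The restriction map is injective for $n\geqslant2$. For
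$\mathbb F=\mathbb R,\mathbb C$ this holds because $\dim\tau_\lambda$ equals
the multiplicity given by the classical branching rules. For
$\mathbb F=\mathbb H$ the highest vectors are polynomials in the entries of a
$\min(n+1,4)\times4$ block of a matrix from ${\rm Sp}(2n+2,\mathbb C)$. The
block is cut from mutually isotropic rows by four columns spanning a
nondegenerate subspace. Its entries are algebraically independent: the skew
Gram matrix of its rows has rank at most $2n-2$, and can be cancelled by the
other $2n-2$ coordinates.

Let $L_u$ be the derivative with respect to $v$ in the direction $xu$, where
$u$ runs over the standard basis of $\mathbb F$. Let $\mathcal E$ be the Euler
operator in $v$. On a harmonic polynomial the flat Laplacian in
$v\in(x\mathbb F)^\perp$ equals $-\sum L_u^2$. Therefore
\begin{equation}\label{vert}
\triangle_v=-\sum_uL_u^2-\mathcal E(\mathcal E+N-2).
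\end{equation}
The $L_u$ lower the degree in $v$. So the label $\ell$ of an eigenvector that
is homogeneous in $v$ equals its degree in $v$.

\subsection{The spaces $\bS^n$ and $\PR$}

Here $\lambda=(p+r,p)$ with $p,r\geqslant0$, and $p\leqslant1$ if $n=2$. For
$\PR$ the number $r$ is even. We have $W_\lambda=\tau_\lambda=\det^p\otimes
\cF_r$, where $\cF_r$ is the space of forms of degree $r$ in two variables,
again denoted by $x,v$. Its dimension is $r+1$. The eigenvalues of $h$ are
$r,r-2,\dots,-r$ for the sphere, and half of these numbers for $\PR$.

The one-dimensional spaces $W_\lambda^\pm$ correspond to the forms $1$, $x$,
$v$ and $xv$. For the sphere, $\nu$ is the degree in $x$, by \eqref{vert} with
$x$ and $v$ interchanged.

\subsection{The space $\PC$}

The representations of ${\rm PU}(n+1)$ that occur correspond to pairs of
partitions $\lambda=(p+r,p\,;\,p'+s,p')$ with $2p+r=2p'+s$, and $pp'=0$ if
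$n=2$. We have
\[
\tau_\lambda=({\det}^p\otimes\cF_r)\otimes\overline{{\det}^{p'}\otimes\cF_s}.
\]
The isometry $x_i\mapsto\bar x_{n+2-i}$ takes highest vectors to highest
vectors and interchanges the two factors.

If $r\ne s$, two conjugate representations form one representation of $G$. Then
$\dim W_\lambda=(r+1)(s+1)$, and the eigenvalues of $h$ are the integers of
modulus at most $(r+s)/2$. If $r=s$, the representation has two extensions to
$G$. Their spaces $W_\lambda$ are $\Sym^2\cF_r$ and $\Lambda^2\cF_r$, of
dimensions $(r+1)(r+2)/2$ and $r(r+1)/2$. The eigenvalues of $h$ on them are
the integers of modulus at most $r$ and $r-1$ respectively.

There are five cases with at most one positive eigenvalue:
\[
\Sym^2\cF_0,\quad\Lambda^2\cF_1,\quad\Sym^2\cF_1,\quad
\cF_2\otimes\overline{\cF_0},\quad\Lambda^2\cF_2 .
\]
The dimensions are $1,1,3,3,3$. In each case exactly one of the spaces
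$W_\lambda^\pm$ has dimension one. Up to the powers of the determinants it is
spanned respectively by
\[
1,\quad x\bar v-v\bar x,\quad x\bar v+v\bar x,\quad xv,\quad
x^2\bar v^2-v^2\bar x^2 .
\]
The operator $J_{13}$ kills the determinants and multiplies $x\pm v$ by
$\pm i/2$. Hence $\nu=0,1,0,1,1$.

\subsection{The spaces $\PH$ and $\PCa$}\label{secHO}

For $\PH$ we have $\lambda=(\lambda_1,\dots,\lambda_4)$, with $\lambda_4=0$ if
$n=2$, and $|\lambda|=\sum\lambda_i$ is even. The module $\tau_\lambda$ is the
$\mathfrak{gl}_4(\mathbb C)$-module with highest weight $\lambda$. For
${\rm F}_4$ let $\varpi_1,\dots,\varpi_4$ be the fundamental weights in
Bourbaki's numbering, of dimensions $52$, $1274$, $273$, $26$. Define weights
by the table
\[
\begin{array}{c|ccccc}
&\eta_0&\eta_1&\eta_2&\varphi&\varphi'\\ \hline
\PH&(1,1,1,1)&(2,0,0,0)&(2,2,2,0)&(1,1,0,0)&(2,1,1,0)\\
\PCa&&\varpi_1&\varpi_2&\varpi_4&\varpi_3
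\end{array}
\]
Every $\lambda$ has a unique expansion
\begin{equation}\label{lam}
\lambda=p_0\eta_0+p_1\eta_1+p_2\eta_2+r\varphi+s\varphi'
\end{equation}
with nonnegative integer coefficients, where $p_1p_2=0$ for $\PH$, and $p_0=0$
if $n=2$.

\begin{lemma}\label{lemDim}
For both spaces $\dim W_\lambda=\frac12(r+1)(s+1)(r+s+2)$.
\end{lemma}

\begin{proof}
For $\PH$ the space $W_\lambda$ consists of the $\so(3)$-invariants in
$\tau_\lambda$, for the standard chain
$\so(3)\subset\so(5)\subset\so(6,\mathbb C)=\mathfrak{sl}_4(\mathbb C)$. The
highest weight of $\tau_\lambda$ for $\so(6,\mathbb C)$ is
\begin{equation}\label{t}
(t_1,t_2,t_3)=(p_1+p_2+r+s,\ p_1+p_2+s,\ p_1-p_2).
\end{equation}
Its restriction to $\so(5)$ contains once each module $(l_1,l_2)$ with
\begin{equation}\label{GT}
t_1\geqslant l_1\geqslant t_2\geqslant l_2\geqslant|t_3|,
\end{equation}
and this module has $l_1-l_2+1$ independent invariants. Summation gives the
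formula.

For the Cayley plane we bound the multiplicity by means of an open orbit on a
flag manifold, as in \cite{VK}; related branching rules are studied in
\cite{HvP}. In the rest of the proof all groups are complex. Let
$\mathcal P\subset\mathcal P_1$ be the standard parabolic subgroups of
${\rm F}_4$ whose Levi factors have the simple roots $\alpha_3,\alpha_4$ and
$\alpha_2,\alpha_3,\alpha_4$. Then $\dim{\rm F}_4/\mathcal P=21$ and
$\dim{\rm F}_4/\mathcal P_1=15$. The fibre $\mathcal P_1/\mathcal P$ is the
manifold of Lagrangian subspaces in $\mathbb C^6$. We claim that the
$21$-dimensional group $K={\rm Spin}(7)$ has an open orbit on
${\rm F}_4/\mathcal P$.

The ${\rm Spin}(9)$-orbit of the base point of ${\rm F}_4/\mathcal P_1$ is the
$11$-dimensional manifold of isotropic planes in $\mathbb C^9$. After a
conjugation we may assume that $K$ fixes the vectors
$\varepsilon_1,\varepsilon_2$ of an orthonormal basis, and that the base plane
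is spanned by $\varepsilon_1+i\varepsilon_3$ and $\varepsilon_2+i\varepsilon_4$.
Its stabilizer in $\mathfrak k$ is the algebra $\so(5)=\mathfrak{sp}(4)$ with
simple roots $\alpha_2,\alpha_3$. So the $K$-orbit also has dimension $11$. Its
normal space has the weights $\frac12(-1,-1,\pm1,\pm1)$ and is the standard
module $\mathbb C^4$ of $\mathfrak{sp}(4)$.

Take a symplectic basis $a_i,b_i$ of $\mathbb C^6$ in which this
$\mathfrak{sp}(4)$ acts on the vectors with $i=1,2$. Let
$o\in{\rm F}_4/\mathcal P$ be the Lagrangian subspace
$\langle a_1,\,a_2+a_3,\,b_2-b_3\rangle$. Its stabilizer $\mathfrak k_o$
consists of the elements of $\mathfrak{sp}(4)$ that preserve $\mathbb Ca_1$ and
act by zero on $a_1^\perp/\mathbb Ca_1$. It has dimension $4$. So the orbit $Ko$
has dimension $17$ and the same normal space $\mathbb C^4$. No nonzero element
of $\mathfrak k_o$ kills the normal vector $b_1$. Draw a curve through $o$
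whose velocity has the normal component $b_1$. If each point of the curve were
fixed by a unit vector of $\mathfrak k$, a limit of these vectors would lie in
$\mathfrak k_o$ and kill $b_1$. This proves the claim.

By the Borel--Weil theorem, elements of $W_\lambda$ are $K$-invariant sections
of a line bundle on the full flag manifold. Such a section is determined by its
restriction to the fibre over one point of the open orbit, and this fibre is
the flag manifold of ${\rm SL}_3$. Thus $W_\lambda$ embeds into an irreducible
${\rm SL}_3$-module of dimension $\frac12(r+1)(s+1)(r+s+2)$. The embeddings
respect products, and the target modules are spanned by products of those
belonging to the fundamental weights. It is enough to check equality for these
four weights.

Under ${\rm Spin}(9)$ we have $26=1+9+16$ and $52=36+16$. The decompositions
$\Lambda^2 26=52+273$ and $\Lambda^2 52=52+1274$ then give
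\[
273=9+36+16+84+128,\qquad 1274=36+84+128+432+594 .
\]
Only the modules $1$, $9$, $36$ have highest weights of the form
$(l_1,l_2,0,0)$. They contain $1$, $2$, $1$ independent $K$-invariants
respectively, and the others contain none. So $\dim W_{\varpi_i}=1,1,3,3$, as
required.
\end{proof}

We next find the labels for the five weights in the table. The proof of the
lemma shows which $\so(d+1)$-modules contain $W_\lambda$, and the answer is the
same for both spaces. It is the trivial module for $\eta_0$, and the adjoint
module for $\eta_1$ and $\eta_2$. For $\varphi$ these are the vector and
trivial modules, and for $\varphi'$ the vector and adjoint modules.

The invariants in the trivial, vector and adjoint modules are spanned by $1$,
by $\varepsilon_1,\varepsilon_2$, and by $\varepsilon_1\wedge\varepsilon_2$.
The involution $\sigma$ acts on them as $\diag(1,-1,\dots,-1)$. So the
one-dimensional eigenspace of $\sigma$ is spanned by $\varepsilon_2$ for
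$\varphi$, and by $\varepsilon_1$ for $\varphi'$. This determines $k$, $P_1$
and $P_2$. Then $\ell$ is found from \eqref{Om}, which reads
$2\triangle_v=\Omega+4k^2-4P_1-2P_2$, and from the standard values of the
Casimir operator:
\[
\begin{array}{c|ccccc}
&\eta_0&\eta_1&\eta_2&\varphi&\varphi'\\ \hline
-\Omega\text{ for }\PH&16n&8n+16&24n+24&8n+8&16n+16\\
-\Omega\text{ for }\PCa&&72&144&48&96\\
-P_1&0&d-1&d-1&0&d-1\\
-P_2&0&d-1&d-1&d-1&0\\
(k,\ell,\nu)&(0,2,0)&(0,1,1)&(0,3,1)&(1,1,0)&(1,2,1)
\end{array}
\]

Now regard $W_\lambda$ as the space of highest vectors of weight $\lambda$ in
$\cL^2(G/K)$. These are analytic functions, so products of nonzero elements are
nonzero. On $W_\varphi$ and $W_{\varphi'}$ the eigenvalues of $h$ are $-1,0,1$.
Hence $h$ has the eigenvalues $1,\dots,r+s$ on $W_\lambda$, and a sector of
dimension one requires $r+s\leqslant1$. In that case lemma~\ref{lemDim} shows
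that $W_\lambda$ is obtained from $\mathbb C$, $W_\varphi$ or $W_{\varphi'}$ by
multiplication by a monomial in the functions spanning the $W_{\eta_i}$.

The labels add under this multiplication. The monomial is killed by $h$. The
labels $\ell$ and $\nu$ are degrees of polynomial functions on spheres of
dimension at least two, and this degree is additive because a sum of at least
three squares is an irreducible polynomial.

We have proved the following theorem.

\begin{theorem}\label{thList}
For $m_1=m_2$ the sectors of dimension one are exactly those in the table
\[
\begin{array}{c|l|l}
M&\lambda&(k,\ell,\nu)\\ \hline
\bS^n&(p,p)&(0,p,p)\\
&(p+1,p)&(1,p,p+1)\text{ and }(1,p+1,p)\\
&(p+2,p)&(2,p+1,p+1)\\ \hline
\PR&(p,p)&(0,p,\,p\bmod2)\\
&(p+2,p)&(1,p+1,\,p\bmod2)\\ \hline
\PC&(p,p\,;p,p),\ \Sym^2&(0,2p,0)\\
&(p+1,p\,;p+1,p),\ \Lambda^2&(0,2p+1,1)\\
&(p+1,p\,;p+1,p),\ \Sym^2&(1,2p+1,0)\\
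&(p+2,p\,;p+1,p+1)&(1,2p+2,1)\\
&(p+2,p\,;p+2,p),\ \Lambda^2&(1,2p+2,1)\\ \hline
\PH,\ \PCa&\eta&(0,\ell_0,\nu_0)\\
&\eta+\varphi&(1,\ell_0+1,\nu_0)\\
&\eta+\varphi'&(1,\ell_0+2,\nu_0+1)
\end{array}
\]
Here $p\geqslant0$ is an integer. If $n=2$, then $p\leqslant1$ for $\bS^n$ and
$\PR$, and $p=0$ for $\PC$. In the last three rows
\[
\eta=p_0\eta_0+p_1\eta_1+p_2\eta_2,\qquad
\ell_0=2p_0+p_1+3p_2,\qquad\nu_0=p_1+p_2,
\]
with the coefficients restricted as in \eqref{lam}. For $m_1\ne m_2$ the
sectors of dimension one are exactly those with $k=0$.

In each of them the radial equation is given by \eqref{Ham} and
\eqref{Ascalar}. Every common eigenfunction of the operators $A(\rho)$ in
$\cL^2(G/K)$ is a sum of functions from these sectors with the same labels.
\end{theorem}

\begin{Rem}
For $\bS^3$ the eight ${\rm SO}(4)$-series of \cite{SS} combine in pairs into
the four ${\rm O}(4)$-series of the table. The functions with $k=0$ are
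harmonic on the fibres and invariant under the geodesic flow. They are
trace-free Killing tensors; see \cite{DN} for Killing tensors on projective
spaces.
\end{Rem}

\subsection{Equivalent sectors}

For $M=\PH$ define $\lambda^*$ by
$\lambda_i^*=\frac12|\lambda|-\lambda_{5-i}$, $i=1,\dots,4$. This operation
preserves $|\lambda|$, $t_1$, $t_2$ and changes the sign of $t_3$ in \eqref{t}.

\begin{theorem}\label{thEq}
Two different sectors $S\subset W_\lambda$ and $S'\subset W_{\lambda'}$ are
equivalent if and only if at least one of the following conditions holds.
\begin{enumerate}
\item Both have dimension one and their labels coincide.
\item $M=\PH$ with $n\geqslant3$, $\lambda'=\lambda^*$, and for $m_1=m_2$ the
involution $\sigma$ has the same sign on $S$ and $S'$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{Ascalar}, sectors of dimension one are equivalent exactly when their
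labels coincide. Larger sectors are governed by theorems~\ref{thAlg}
and~\ref{thIrr}, and an isomorphism of irreducible $\cA$-modules is unique up
to a factor. So it is enough to prove two statements for $\PH$. First, an
isomorphism $W_\lambda\cong W_{\lambda'}$ implies
$\lambda'\in\{\lambda,\lambda^*\}$. Secondly, if $\lambda^*$ also occurs, there
is an isomorphism $W_\lambda\cong W_{\lambda^*}$ commuting with $\sigma$.

With respect to $h,P,Z_\pm$, the space $W_\lambda$ is the sum of the modules
$W_{(l_1,l_2)}$ of the sphere $\bS^4$ over the rectangle \eqref{GT}. They are
irreducible and pairwise nonisomorphic by theorem~\ref{thAlg}. So the
$\cA$-module $W_\lambda$ determines $t_1$, $t_2$ and $|t_3|$. It also
determines $|\lambda|$, because
\[
-\tfrac12\Omega=\sum_{i=1}^4\lambda_i(\lambda_i+2n+4-2i)
=\tfrac14|\lambda|^2+(2n-1)|\lambda|+t_1(t_1+4)+t_2(t_2+2)+t_3^2 .
\]
This proves the first statement.

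The matrices $1$, $\gamma_a$ and $\gamma_a\gamma_{a'}$ $(a<a')$ form a basis of
$\mathfrak{gl}_2(\mathbb H)=\mathbb R\oplus\so(5,1)$. The substitution
$\gamma_5\mapsto-\gamma_5$ in this basis defines a Lie algebra automorphism
$\theta$. It fixes the center and acts on $\so(5,1)$ by a reflection. So the
twist of $\tau_\lambda$ by $\theta$ is $\tau_{\lambda^*}$. The reflection
normalizes $\so(3)$ and commutes with the element
$\diag(1,-1,-1,-1,-1)\in{\rm SO}(5)$ representing $\sigma$. We obtain a linear
isomorphism $W_\lambda\to W_{\lambda^*}$ that commutes with $\sigma$.

The automorphism $\theta$ fixes $h,P,Z_\pm$. The operators $\mathcal E$ and
$L_u$ correspond to the matrices $\frac12(1-\gamma_1)$ and
$\frac12(\gamma_a+\gamma_1\gamma_a)$, $a=2,\dots,5$. So $\theta$ fixes the
expression \eqref{vert} for $\triangle_v$ as well. Finally, $X_0$ and $X_\pm$
are multiples of the components of $\triangle_v-P_2$ in the eigenspaces of
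$\ad h$. The isomorphism therefore intertwines all of $\cA$.
\end{proof}

\section{The spectrum of the operator $\widehat H$}

For $d\geqslant2$ the sets $\rho=0$ and $\rho=\pi/2$ have codimension at least
two in $M\times M$. Hence $\widehat H_S$ is the Friedrichs extension of the
operator defined by \eqref{Ham} on $C_0^\infty(I)\otimes S$. An equivalence of
sectors can be made unitary by the polar decomposition. So \emph{equivalent
sectors have the same spectrum for every potential}. For $d=1$ different
sectors are never equivalent, by theorems~\ref{thList} and~\ref{thEq}.

For equal masses this gives a degeneracy on $\PC$, $\PH$ and $\PCa$ for all
$n\geqslant2$. For instance, the symmetric states of types $\varpi_3$ and
$\varpi_1+\varpi_4$ on the Cayley plane have the same levels. On $\PH$,
$n\geqslant3$, a degeneracy is present for all masses and involves systems of
arbitrarily large size.

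\subsection{Exact spectral series}

\begin{theorem}\label{thLevels}
Let $U=\alpha\cot^2\rho+\beta\tan^2\rho$ with $\alpha,\beta\geqslant0$. For a
sector from theorem~\ref{thList} put
\[
\kappa_1=\sqrt{\Bigl(\ell+\frac N2-1\Bigr)^2+2m\alpha},\qquad
\kappa_2=\sqrt{\Bigl(\nu+\frac d2-1\Bigr)^2+2m\beta},
\]
except that $\kappa_2=\nu-\frac12$ if $d=1$ and $\beta=0$. Then the spectrum in
this sector consists of the levels
\[
E_j=\frac1{2m}\left[(2j+1+\kappa_1+\kappa_2)^2+k^2-\frac{(N+d-2)^2}4\right]
-\alpha-\beta,\qquad j=0,1,2,\dots
\]
The radial eigenfunctions are
\[
(\sin\rho)^{\kappa_1+1-N/2}(\cos\rho)^{\kappa_2+1-d/2}
P_j^{(\kappa_1,\kappa_2)}(\cos2\rho),
\]
where $P_j^{(\kappa_1,\kappa_2)}$ are the Jacobi polynomials.
\end{theorem}

\begin{proof}
By \eqref{Ascalar}, the multiplication of functions by $\delta^{1/2}$ turns
$2m(\widehat H_S+\alpha+\beta)$ into the P\"oschl--Teller operator
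\[
-\frac{d^2}{d\rho^2}+\frac{\kappa_1^2-\frac14}{\sin^2\rho}
+\frac{\kappa_2^2-\frac14}{\cos^2\rho}+k^2-\frac{(N+d-2)^2}4 .
\]
The Jacobi equation shows that the given functions solve the spectral equation,
and they form a complete orthogonal system. The Friedrichs extension selects
the exponents $\frac12+\kappa_1$ and $\frac12+\kappa_2$ with
$\kappa_1,\kappa_2\geqslant0$. This settles the case $d\geqslant2$. It also
settles the case $d=1$, $\beta>0$, in which the potential forces functions from
the form domain to vanish at $\rho=\pi/2$.

Let $d=1$ and $\beta=0$. The geodesic $t\mapsto\Gamma(\mu_2\pi-t)$ with the
parameter $\pi-\rho$ gives the same pair of points as $\Gamma$ with the
parameter $\rho$. This change of the geodesic acts on the sector as
$(-1)^{k+\ell}=(-1)^\nu$. So the boundary condition at $\pi/2$ is the Neumann
condition for $\nu=0$ and the Dirichlet condition for $\nu=1$. This is the
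choice $\kappa_2=\nu-\frac12$.
\end{proof}

For $\bS^3$ these are the levels found in \cite{SS} for the potential
$\alpha r^{-2}+\beta r^2$, $r=\tan\rho$.

\subsection{Generic potentials}

Consider the smooth potentials $U(\rho)=V(\cos2\rho)$, $V\in C^\infty[-1,1]$.

\begin{theorem}\label{thGen}
Fix $M$ and the masses. For all $V$ in a dense $G_\delta$ subset of
$C^\infty[-1,1]$, every operator $\widehat H_S$ has simple spectrum, and
inequivalent sectors have disjoint spectra. Thus each eigenspace of
$\widehat H$ is the sum of the modules $V_\lambda$ over one equivalence class
of sectors, each taken once.
\end{theorem}

We use the perturbation scheme of Albert \cite{Al}; see also \cite{Uh}. For a
finite symmetry group, generic invariant potentials have irreducible real
eigenspaces \cite{MS}. In our case the potential depends on one variable and
enters a matrix equation as a scalar, so the splitting of a multiple level
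needs a separate argument.

All the modules $V_\lambda$ are real. This is classical for the orthogonal
groups, and it holds for self-dual representations of connected compact groups
with trivial center. For $\PC$ and $r\ne s$, a real form is the space
underlying the ${\rm PU}(n+1)$-module. For $r=s$ the two extensions to $G$ have
different numbers of $K$-invariants, so each is self-dual and hence real. We
may thus regard sectors as real spaces and the $A(\rho)$ as symmetric matrices.

In the next two lemmas $W$ is a sector or the sum of two inequivalent sectors.
Let $\mathcal J$ be the space of symmetric operators in $W$ that preserve each
summand.

\begin{lemma}\label{lemJ}
The space $\mathcal J$ is the smallest linear space that contains $1$ and is
invariant under the maps $C\mapsto aCb+bCa$, where
$a,b\in\{1\}\cup\{A(\rho):\rho\in I\}$.
\end{lemma}

\begin{proof}
In a Jordan algebra with a given set of generators, every multiplication
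operator is a polynomial in the multiplications by the generators and by their
pairwise products \cite[chapter I]{Jac}. For the product
$a\circ b=\frac12(ab+ba)$ we have
\[
(a\circ b)\circ C=a\circ(b\circ C)+b\circ(a\circ C)-\tfrac12(aCb+bCa).
\]
So the smallest space in question is the Jordan algebra generated by $1$ and
the $A(\rho)$.

By theorem~\ref{thIrr} its restriction to a sector $S$ acts absolutely
irreducibly, and in particular is simple. We use the classification of formally
real Jordan algebras and of their associative representations \cite{JNW,Jac}.
It implies that such an algebra either consists of all symmetric operators, or
is a spin factor acting on a Clifford module of dimension at least $16$. In a
spin factor every element has at most two eigenvalues. But the description of
the spaces $W_\lambda$ above shows that $h$ has at least three positive
eigenvalues whenever $\dim W_\lambda\geqslant9$. Then $h^2$, which lies in the
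span of the $A(\rho)$, has at least three eigenvalues on $S$. The second
possibility is therefore excluded.

If $W=S\oplus S'$, our algebra maps onto each of the two simple summands of
$\mathcal J$. It is either $\mathcal J$ or the graph of a Jordan isomorphism
between them. Such an isomorphism is induced by an orthogonal map $S\to S'$,
which would be an equivalence of sectors.
\end{proof}

\begin{lemma}\label{lemSplit}
Let $u$ be a smooth real function that is analytic on no subinterval of $I$.
Let $f,g$ be linearly independent real solutions of $f''=(A+u)f$, each taking
values in one summand of $W$. Then $|f(\rho)|\ne|g(\rho)|$ for some $\rho$.
\end{lemma}

\begin{proof}
We treat $u$ in the way a control is treated in Lie bracket arguments of
control theory. Consider triples $\Phi=(C_0,C_1,C_2)$ of real analytic matrix
functions on $I$ with $C_0$ and $C_2$ symmetric. Put
\[
\Phi[f]=(C_0f,f)+(C_1f,f')+(C_2f',f').
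\]
For a solution $f$ we have $(\Phi[f])'=(D\Phi)[f]+u\,(R\Phi)[f]$, where
\begin{align*}
D\Phi&=\bigl(C_0'+(AC_1)^s,\ C_1'+2C_0+2C_2A,\ C_2'+C_1^s\bigr),\\
R\Phi&=(C_1^s,\ 2C_2,\ 0),
\end{align*}
and the superscript $s$ denotes the symmetric part.

Let $\mathcal M$ be the space of triples with $\Phi[f]\equiv\Phi[g]$. For
$\Phi\in\mathcal M$,
\[
(D\Phi)[f]-(D\Phi)[g]+u\bigl((R\Phi)[f]-(R\Phi)[g]\bigr)\equiv0 .
\]
Suppose that the coefficient of $u$ is nonzero on an interval. There $u$ is an
analytic function of $\rho,f,f',g,g'$. So the pair $(f,g)$ solves an analytic
differential equation. It is analytic, and then so is $u$, a contradiction.
Hence $\mathcal M$ is invariant under both $D$ and $R$.

Since $(RD-DR)\Phi=(2C_0,0,-2C_2)$, the space $\mathcal M$ is the direct sum of
its three components $\mathcal M_0,\mathcal M_1,\mathcal M_2$. The formulas for
$D$ and $R$ show that each component is closed under differentiation, and that
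\[
\mathcal M_0\subset\mathcal M_1,\qquad\mathcal M_1^s\subset\mathcal M_2,\qquad
\mathcal M_2\,a\subset\mathcal M_1,\qquad(a\,\mathcal M_1)^s\subset\mathcal M_0
\]
for $a=1$ and $a=A$. By the Leibniz rule the same holds for every derivative
$a$ of $A$. So $\mathcal M_0$ is invariant under $C\mapsto aCb+bCa$ for
$a,b\in\{1,A,A',\dots\}$. The function $A$ is analytic, so its derivatives at
any point span the same space as its values.

If $|f|\equiv|g|$, then $1\in\mathcal M_0$. Lemma~\ref{lemJ} gives
$(Cf,f)=(Cg,g)$ at every point, for all $C\in\mathcal J$. Hence
$f(\rho)=\pm g(\rho)$ for each $\rho$. The sign is constant on some interval,
so $f=\pm g$ by uniqueness of solutions. This contradicts linear independence.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thGen}]
Fix $W$ as above and an index $j$. The radial operator in $W$ has discrete
spectrum. The multiplicity of its $j$-th eigenvalue $E$ is an upper
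semicontinuous function of $V$. So the set where it equals one is open. We show
that this set is dense.

In any nonempty open set of potentials the multiplicity takes its minimum on an
open subset. This subset contains a nowhere analytic $V$, for example a
polynomial plus a small multiple of a fixed nowhere analytic function. Suppose
that the minimum exceeds one. Take two orthonormal real eigenfunctions with the
eigenvalue $E$, each with values in one summand of $W$. After multiplication by
$\delta^{1/2}$ they become solutions $f,g$ as in lemma~\ref{lemSplit}, with
\[
u=2m(U-E)+\delta^{-1/2}(\delta^{1/2})''.
\]
Hence there is $U_1\in C_0^\infty(I)$ with
$\int U_1(|f|^2-|g|^2)\,d\rho\ne0$. The compression of $U_1$ to the eigenspace
is not scalar. So the perturbation $U+tU_1$ splits $E$ for small $t\ne0$, which
contradicts minimality.

There are countably many pairs $(W,j)$, and the Baire theorem completes the
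proof.
\end{proof}

\section{Conclusion}

On a compact two-point homogeneous space, the isometries and the exchange of
equal masses reduce the two-body problem to irreducible radial systems. The
method of separate radial equations yields exactly the series of
theorem~\ref{thList}. For a generic potential the eigenspaces of $\widehat H$
are irreducible $G$-modules on $\bS^n$ and $\PR$. For unequal masses the same
is true on $\PC$, ${\bf P}^2(\mathbb H)$ and $\PCa$. In all remaining cases it
fails for every potential, in the way described by theorem~\ref{thEq}.

These results do not exclude explicit solutions of an irreducible system for a
particular potential; the free motion is an example. It would be interesting to
know whether there are nontrivial examples, and to find a geometric meaning of
the correspondence $\lambda\leftrightarrow\lambda^*$ on $\PH$.

\begin{thebibliography}{99}

\bibitem{Sh99} A.V.~Shchepetilov, Quantum mechanical two-body problem with
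central interaction on simply connected constant-curvature surfaces, Theoret.
and Math. Phys. 118 (1999), 197--208.

\bibitem{SS} A.V.~Shchepetilov, I.E.~Stepanova, Two-body problem on spaces of
constant curvature, arXiv:math-ph/0501015.

\bibitem{Sh06} A.V.~Shchepetilov, Two-body quantum mechanical problem on
spheres, J. Phys. A 39 (2006); arXiv:math-ph/0507050.

\bibitem{Sh03a} A.V.~Shchepetilov, Two-body problem on two-point homogeneous
spaces, invariant differential operators and the mass center concept, J. Geom.
Phys. 48 (2003); arXiv:math-ph/0203050.

\bibitem{Sh03b} A.V.~Shchepetilov, Algebras of invariant differential operators
on unit sphere bundles over two-point homogeneous Riemannian spaces, J. Phys. A
36 (2003); arXiv:math/0209141.

\bibitem{Hel} S.~Helgason, Groups and Geometric Analysis, Academic Press, 1984.

\bibitem{Schw} G.W.~Schwarz, Representations of simple Lie groups with regular
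rings of invariants, Invent. Math. 49 (1978), 167--191.

\bibitem{Gel} S.S.~Gelbart, A theory of Stiefel harmonics, Trans. Amer. Math.
Soc. 192 (1974), 29--50.

\bibitem{KV} M.~Kashiwara, M.~Vergne, On the Segal--Shale--Weil representations
and harmonic polynomials, Invent. Math. 44 (1978), 1--47.

\bibitem{Howe} R.~Howe, Remarks on classical invariant theory, Trans. Amer.
Math. Soc. 313 (1989), 539--570.

\bibitem{VK} E.B.~Vinberg, B.N.~Kimel'fel'd, Homogeneous domains on flag
manifolds and spherical subgroups of semisimple Lie groups, Funct. Anal. Appl.
12 (1978), 168--174.

\bibitem{HvP} G.~Heckman, M.~van Pruijssen, Matrix valued orthogonal
polynomials for Gelfand pairs of rank one, arXiv:1310.5134.

\bibitem{DN} O.~Dearricott, Yu.~Nikolayevsky, Killing tensors on projective
spaces, arXiv:2607.05819.

\bibitem{Al} J.H.~Albert, Genericity of simple eigenvalues for elliptic PDE's,
Proc. Amer. Math. Soc. 48 (1975), 413--418.

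\bibitem{Uh} K.~Uhlenbeck, Generic properties of eigenfunctions, Amer. J. Math.
98 (1976), 1059--1078.

\bibitem{MS} E.~Morozov, E.~Shelukhin, Generic equivariant simplicity of the
spectrum of Laplace-type operators with finite symmetry, arXiv:2611.15832.

\bibitem{Jac} N.~Jacobson, Structure and Representations of Jordan Algebras,
Amer. Math. Soc., 1968.

\bibitem{JNW} P.~Jordan, J.~von Neumann, E.~Wigner, On an algebraic
generalization of the quantum mechanical formalism, Ann. of Math. 35 (1934),
29--64.

\end{thebibliography}
\end{document}
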